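\documentclass[12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\def\eps{\varepsilon}
\def\RR{\mathbb{R}}
\def\PP{\mathcal{P}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}

\begin{document}
\title[Uniqueness of non-Newtonian constitutive laws]{On the uniqueness of spatially varying constitutive laws for non-Newtonian fluids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the identification of the constitutive law of an incompressible fluid from measurements on a small part of the wall. The stress is a finite sum of powers of the strain rate with spatially varying coefficients, which covers power-law, Bingham, Herschel--Bulkley, and Casson fluids. We prove that the power needed to move the wall tangentially determines all derivatives of all coefficients at the wall. A real-analytic law, including its exponents, is therefore determined in the whole domain. The body force and the conditions on the rest of the boundary may be unknown. The proof uses Dirichlet data that concentrate at a boundary point. They are selected by the Borsuk--Ulam theorem so that the flow decays faster than any given power. No linearization, higher regularity, or unique continuation is needed. For power-law fluids, we also obtain H\"older stability at the wall and treat flows with inertia.
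\end{abstract}

\maketitle

\section{Introduction}

The steady creeping flow of an incompressible fluid in a bounded domain $\Omega\subset\RR^d$, $d\ge2$, is governed by
\begin{align}\label{eq:stokes}
-\Div S+\nabla\pi=f,\qquad \Div u=0\qquad\text{in }\Omega.
\end{align}
We are interested in identifying the relation between the stress $S$ and the strain rate $Du=\frac12(\nabla u+\nabla u^\top)$. It is assumed to have the form
\begin{align}\label{eq:law}
S=\sum_{q\in\PP}\mu_q(x)\,|Du|^{q-2}Du,
\end{align}
with an unknown finite set $\PP\subset[1,\infty)$ of exponents and unknown coefficients $\mu_q\ge0$. The coefficient $\mu_1$ is a yield stress. Where $Du=0$, the corresponding term may be any stress of modulus at most $\mu_1$. On an arbitrarily small part $\Gamma$ of the boundary, we prescribe a tangential velocity $g$ and record the power
\begin{align}\label{eq:power}
P(g)=\int_\Gamma Sn\cdot g\,ds,
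\end{align}
where $n$ is the outer unit normal. This number is part of the information in the local Dirichlet-to-Neumann map. Our main result states that for two such fluids
\begin{align}\label{eq:result}
P_1\equiv P_2\quad\Longrightarrow\quad
\partial^\alpha\mu_{1,q}=\partial^\alpha\mu_{2,q}\ \text{ on }\Gamma\quad\text{for all $q$ and all multi-indices }\alpha.
\end{align}
In particular, two real-analytic laws with the same data coincide in $\Omega$. The two fluids may be subject to different body forces and to different conditions on $\partial\Omega\setminus\Gamma$.

For the conductivity equation, the corresponding statement is the theorem of Kohn and Vogelius \cite{KV}. Alessandrini \cite{Al} proved the associated stability estimates. For Newtonian fluids, i.e., $\PP=\{2\}$, uniqueness of a smooth viscosity is due to Heck, Li, and Wang \cite{HLW,LW} in three dimensions, and to Lai, Uhlmann, and Wang \cite{LUW} and Imanuvilov and Yamamoto \cite{IY} in the plane. These works treat the Navier--Stokes equations by linearizing at the state of rest. This is not possible for \eqref{eq:law} in general, since the effective viscosity at rest may be zero or infinite. Coefficients of such laws are estimated numerically, for instance in glaciology \cite{AG,Petra}. We are not aware of an earlier uniqueness theorem for them, even for a single exponent $q\ne2$, an analytic coefficient, and data on the whole boundary.

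The closest results concern the scalar equation $\Div(\mu|\nabla u|^{p-2}\nabla u)=0$. Salo and Zhong \cite{SZ} determined $\mu$ at the boundary, and Brander \cite{Br} determined its gradient there. Monotonicity methods were developed in \cite{BHKS,GKS}, where the lack of unique continuation and of Runge approximation for $d\ge3$ is a central obstacle. C\^arstea and Feizmohammadi \cite{CF} proved uniqueness in the plane, and for certain analytic weights in higher dimensions. Smooth weights for $d\ge3$ are treated in the recent preprint \cite{pLap}, and a sum of two powers in \cite{CZ}. The method of \cite{CF} is to linearize at a $C^1$ solution without critical points and to apply results on scalar linear equations. For \eqref{eq:stokes}--\eqref{eq:law}, we have neither such solutions nor such results at our disposal. A fluid with a yield stress can even be rigid on open sets, so that unique continuation fails.

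Our proof builds on an idea of Egger, Pietschmann, and Schlottbom \cite{EPS}, who identified a coefficient $a(t,u)$ in a quasilinear parabolic equation with unknown lower order terms. They concentrate the Dirichlet data on a set of size $\eps$ on which the difference of the coefficients has a sign. They then insert a singular test function into the weak formulation and observe that the principal part and the unknown terms carry different powers of $\eps$. Only weak solutions and a priori bounds enter, which makes the idea suitable for \eqref{eq:stokes}--\eqref{eq:law}.

Here, however, the difference of the coefficients may vanish to high order at the wall. The signal is then a high power of $\eps$, and the flow has to decay away from the data faster than any given power. For linear equations, Kohn and Vogelius achieve this by data with vanishing moments; see also \cite{Ge}. Our substitute rests on the fact that the force-free flow is an \emph{odd} function of its boundary values. By the Borsuk--Ulam theorem, we can therefore impose any finite number of linear conditions on the flow itself. We require its averages to vanish on small cubes in a chain of annuli. The inequalities of Caccioppoli and Poincar\'e then give an arbitrarily small factor across each pair of annuli. This interplay of the two inequalities is familiar from dimension bounds for harmonic functions \cite{CM,Kl}. The use of the Borsuk--Ulam theorem in place of a dimension count is familiar from the theory of widths \cite{Gr}.

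Section~\ref{sec:ass} contains the assumptions and the main theorem. Section~\ref{sec:aux} provides the local estimates, and Section~\ref{sec:proof} the proof. Stability and more general lower order terms are treated in Section~\ref{sec:further}, and specific models in Section~\ref{sec:appl}.

\section{Assumptions and main result}\label{sec:ass}

We begin with the geometry and the material.

\begin{assumption}\label{ass:1}
$\Omega\subset\RR^d$, $d\ge2$, is a bounded connected Lipschitz domain, and $\Gamma\subset\partial\Omega$ is a nonempty relatively open part of class $C^\infty$.
\end{assumption}

We denote by $G$ the space of smooth tangential vector fields with compact support in $\Gamma$.

\begin{assumption}\label{ass:2}
The set $\PP\subset[1,\infty)$ is finite and $p=\max\PP>1$. The coefficients $\mu_q\in L^\infty(\Omega)$ are nonnegative and of class $C^\infty$ in a neighborhood of $\Gamma$ in $\overline\Omega$. Moreover, $\mu_p\ge\underline\mu>0$ and $f\in L^\infty(\Omega;\RR^d)$.
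\end{assumption}

We set $\mu_q=0$ for $q\notin\PP$ and introduce the dissipation potential
\[
W(x,s)=\sum_q\frac{\mu_q(x)}{q}\,s^q,\qquad s\ge0.
\]
The conditions on the inaccessible boundary are described by a space $X$ and a friction functional $B$. Let $Y$ be the space of solenoidal $v\in W^{1,p}(\Omega;\RR^d)$ with $v\cdot n=0$ on $\Gamma$, and let $Y_0=\{v\in Y: v=0\text{ on }\partial\Omega\setminus\Gamma\}$.

\begin{assumption}\label{ass:3}
$X$ is a closed subspace with $Y_0\subset X\subset Y$. The functional $B:X\to[0,\infty)$ is convex, continuous, and even, and it vanishes on $Y_0$.
\end{assumption}

The no-slip condition corresponds to $X=Y_0$ and $B=0$. Free slip, stress-free boundaries, and power-law friction are covered as well.

We write $\|\cdot\|_r$ for the norm of $L^r(\Omega)$ and $(f,v)=\int_\Omega f\cdot v\,dx$. Two standard facts will be used. The first is Korn's inequality: for $1<r<\infty$ and a nonempty open set $\Gamma_0\subset\Gamma$,
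\begin{align}\label{eq:korn}
\|v\|_{W^{1,r}(\Omega)}\le C\|Dv\|_r\qquad\text{if }v\in W^{1,r}(\Omega;\RR^d),\quad v=0\text{ on }\Gamma_0.
\end{align}
This follows by compactness from the second Korn inequality \cite{DM}. The second is Bogovskii's theorem \cite[Sec.~III.3]{Ga}: on a bounded connected Lipschitz domain $O$, the divergence has a bounded linear right inverse from the mean-free functions in $L^p(O)$ to $W^{1,p}_0(O;\RR^d)$. In particular, every $g\in G$ has an extension in $Y_0$.

For $g\in G$, let $V(g)=\{v\in X:v=g\text{ on }\Gamma\}$ and
\begin{align}\label{eq:energy}
E(g)=\min_{v\in V(g)}\big(J(v)-(f,v)\big),\qquad J(v)=\int_\Omega W(x,|Dv|)\,dx+B(v).
\end{align}
By \eqref{eq:korn}, the functional is coercive and strictly convex on $V(g)$. Its unique minimizer $u(g)$ is the weak solution of \eqref{eq:stokes}--\eqref{eq:law} in the usual sense \cite{DL}. A \emph{traction} for $g$ is a functional $\tau\in X'$ that is a subgradient of $J-(f,\cdot)$ at $u(g)$ and vanishes on $V(0)$. Tractions exist by the sum rule for subdifferentials \cite[Prop.~I.5.6]{ET}. In the presence of a yield stress they need not be unique, and we allow an arbitrary choice for each $g$. We then define
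\[
P(g)=\langle\tau,v\rangle,\qquad v\in V(g).
\]
This does not depend on $v$, and it agrees with \eqref{eq:power} for regular solutions.

\begin{theorem}\label{thm:1}
Let Assumption~\ref{ass:1} hold. For $i=1,2$, let $\PP_i$, $\mu_{i,q}$, $f_i$, $X_i$, $B_i$ satisfy Assumptions~\ref{ass:2} and~\ref{ass:3}. If $P_1(g)=P_2(g)$ for all $g\in G$, then $\max\PP_1=\max\PP_2$, and for every $q\ge1$ the difference $\mu_{1,q}-\mu_{2,q}$ vanishes to infinite order on $\Gamma$.

If the coefficients are real-analytic in a neighborhood of $\Omega\cup\Gamma$, then $\mu_{1,q}=\mu_{2,q}$ in $\Omega$ for every $q$.
\end{theorem}

\section{Auxiliary results}\label{sec:aux}

In this section we consider a single fluid. We denote by $U(g)$ the minimizer of $J$ in $V(g)$, i.e., the flow without body force. Since $J$ is even, uniqueness gives
\begin{align}\label{eq:odd}
U(-g)=-U(g).
\end{align}
The effect of a force is controlled by the first lemma. Throughout, we set
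\[
\sigma=\max\{0,2-p\}<1.
\]

\begin{lemma}\label{lem:force}
Let $F,F'\in X'$, and let $u$ and $u'$ minimize $J-F$ and $J-F'$ in $V(g)$. Then
\[
\|u-u'\|_{W^{1,p}(\Omega)}\le C\big(\|F-F'\|^{1/(p-1)}+\|F-F'\|\,\|Du'\|_p^\sigma\big),
\]
with $C$ independent of $g$, $F$, and $F'$.
\end{lemma}
\begin{proof}
Set $w=u-u'\in V(0)$ and $\Phi=J-F'$. We use the elementary inequality
\[
|a|^p+|b|^p-2\big|\tfrac{a+b}2\big|^p\ge c\,(|a|+|b|)^{p-2}|a-b|^2.
\]
All other terms of $\Phi$ are convex, and $u'$ minimizes $\Phi$. Hence
\begin{align*}
I:=\int_\Omega(|Du|+|Du'|)^{p-2}|Dw|^2dx
&\le C\big(\Phi(u)+\Phi(u')-2\Phi(\tfrac{u+u'}2)\big)\\
&\le C\big(\Phi(u)-\Phi(u')\big).
\end{align*}
The minimality of $u$ and \eqref{eq:korn} give
\[
\Phi(u)-\Phi(u')\le\langle F-F',w\rangle\le C\|F-F'\|\,\|Dw\|_p.
\]
For $p\ge2$, we have $\|Dw\|_p^p\le I$, and the claim follows. For $p<2$, H\"older's inequality yields $\|Dw\|_p^2\le CI(\|Du'\|_p+\|Dw\|_p)^{2-p}$. The claim then follows by distinguishing whether $\|Dw\|_p\le\|Du'\|_p$ or not.
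\end{proof}

Now fix $\bar x\in\Gamma$. After a rigid motion, $\bar x=0$ and $\Omega$ is given near $0$ by $x_d>\phi(x')$, with $\phi$ smooth and $\phi(0)=0$. Let $\Psi(z)=(z',z_d+\phi(z'))$ and
\[
Q_r=\Psi\big((-r,r)^{d-1}\times(0,r)\big),\qquad
\Sigma_r=\Psi\big((-r,r)^{d-1}\times\{0\}\big),\qquad
A_r=Q_{2r}\setminus\overline{Q_r}.
\]
We fix $0<R\le1$ so small that $\Omega\cap\Psi((-4R,4R)^d)=Q_{4R}$ and $\Sigma_{4R}\subset\Gamma$. Since $\det\Psi'=1$, the push-forward $\Psi_*w=(\Psi'w)\circ\Psi^{-1}$ satisfies
\[
(\Div\Psi_*w)\circ\Psi=\Div w.
\]
It maps fields tangential to $\{z_d=0\}$ to fields tangential to $\Gamma$.

For $0<r\le R$, let $\chi_r$ be a smooth function on $\overline\Omega$ with $0\le\chi_r\le1$ and $|\nabla\chi_r|\le C/r$, which equals $1$ on $Q_r$ and $0$ on $\Omega\setminus Q_{2r}$. From here on, $c$ and $C$ may depend on $R$ and on the quantities in the assumptions. They do not depend on $g$ or on the parameters $r,\theta,\eps,\lambda,N$ introduced below.

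\begin{lemma}\label{lem:trunc}
For $0<r\le R$, there is a bounded linear operator $T_r:X\to Y_0$ such that $T_rv=v$ in $Q_r$, $T_rv=0$ in $\Omega\setminus Q_{2r}$, $T_rv=\chi_rv$ on $\Gamma$, and
\[
\|DT_rv-\chi_rDv\|_{L^p(A_r)}\le Cr^{-1}\|v\|_{L^p(A_r)}.
\]
\end{lemma}
\begin{proof}
The function $\Div(\chi_rv)=\nabla\chi_r\cdot v$ vanishes outside $A_r$. Its integral equals $\int_\Gamma\chi_rv\cdot n\,ds=0$. The set $\Psi^{-1}(A_r)$ is a dilate of a fixed connected Lipschitz domain. We apply Bogovskii's theorem on that domain, rescale, and push forward by $\Psi$. This gives $w\in W^{1,p}_0(A_r;\RR^d)$, depending linearly on $v$, with
\[
\Div w=\nabla\chi_r\cdot v\qquad\text{and}\qquad\|\nabla w\|_{L^p(A_r)}\le Cr^{-1}\|v\|_{L^p(A_r)}.
\]
Then $T_rv=\chi_rv-w$ has the stated properties.
\end{proof}

The next lemma shows that the flow decays across two annuli if it satisfies a Poincar\'e inequality with a small constant on them. For $U=U(g)$, we write
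\[
a(r)=\int_{\Omega\setminus Q_r}|\nabla U|^p\,dx.
\]

\begin{lemma}\label{lem:decay}
There is a constant $C_0$ with the following property. Let $0<r\le R/4$ and $0<\theta\le1$, and let $g\in G$ be supported in $\Sigma_r$. If $U=U(g)$ satisfies
\begin{align}\label{eq:poincare}
\|U\|_{L^p(A_s)}\le\theta s\,\|\nabla U\|_{L^p(A_s)}
\end{align}
for $s=r$ and $s=2r$, then $a(4r)\le C_0\theta\,(a(r)+1)$.
\end{lemma}
\begin{proof}
The field $T_rU$ lies in $V(g)$, and $B(T_rU)=0\le B(U)$. Let $e=|DT_rU-\chi_rDU|$. Lemma~\ref{lem:trunc} and \eqref{eq:poincare} give $\|e\|_{L^p(A_r)}\le C\theta\,a(r)^{1/p}$. From $J(U)\le J(T_rU)$ and the monotonicity of $W$ in $s$, we get
\[
\int_{\Omega\setminus Q_r}W(x,|DU|)\,dx\le\int_{A_r}W(x,|DU|+e)\,dx.
\]
We subtract $\int_{A_r}W(x,|DU|)\,dx$ and use $W(x,s+e)-W(x,s)\le C(1+s+e)^{p-1}e$. By H\"older's inequality,
\[
\frac{\underline\mu}{p}\int_{\Omega\setminus Q_{2r}}|DU|^p\,dx
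\le C\big\|1+|DU|+e\big\|_{L^p(A_r)}^{p-1}\|e\|_{L^p(A_r)}\le C\theta\,(a(r)+1).
\]
The field $(1-\chi_{2r})U$ vanishes on $\Gamma$ and equals $U$ outside $Q_{4r}$. Therefore \eqref{eq:korn} yields
\[
a(4r)\le C\int_{\Omega\setminus Q_{2r}}|DU|^p\,dx+Cr^{-p}\|U\|_{L^p(A_{2r})}^p.
\]
By \eqref{eq:poincare} for $s=2r$, the last term is at most $C\theta^pa(r)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:1}}\label{sec:proof}

We argue by contradiction. We first pass from the measured power to the energy and locate a point at which the difference of the two laws has a sign.

\subsection{Energy identity and choice of the boundary point}

The following identity goes back, for nonlinear conductors, to \cite{CE}.

\begin{lemma}\label{lem:identity}
For every $g\in G$, we have $E(g)-E(0)=\int_0^1t^{-1}P(tg)\,dt$.
\end{lemma}
\begin{proof}
Fix $v\in V(g)$, and let $\tau$ be the chosen traction for $tg$. For $t'\in\RR$, we have $u(t'g)-u(tg)\in(t'-t)v+V(0)$. Hence
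\[
E(t'g)\ge E(tg)+(t'-t)\langle\tau,v\rangle.
\]
Thus $t\mapsto E(tg)$ is convex on $\RR$, and $\langle\tau,v\rangle=t^{-1}P(tg)$ is a subgradient at $t\ne0$. A finite convex function on $\RR$ is a primitive of any selection of its subgradients.
\end{proof}

Under the hypotheses of the theorem, it follows that
\begin{align}\label{eq:const}
E_1(g)-E_2(g)=E_1(0)-E_2(0)\qquad\text{for all }g\in G.
\end{align}
Take $g\ne0$ that vanishes on an open part of $\Gamma$. By \eqref{eq:korn} and the trace theorem, $E_i(\lambda g)$ lies between two positive multiples of $\lambda^{\max\PP_i}$ for large $\lambda$. Hence $\max\PP_1=\max\PP_2=:p$.

Suppose now that one of the differences $K_q=\mu_{1,q}-\mu_{2,q}$ does not vanish to infinite order on $\Gamma$. Let $q$ be the largest such exponent. Let $k\ge0$ be the smallest order of a derivative of $K_q$ that is nonzero at some point $\bar x\in\Gamma$. Since all derivatives of lower order vanish on $\Gamma$, the $k$-th normal derivative of $K_q$ is nonzero at $\bar x$. Write
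\[
\varrho(x)=\dist(x,\partial\Omega).
\]
After exchanging the two fluids if necessary, Taylor's formula gives $K_q\ge c\varrho^k$ near $\bar x$.

We use the coordinates of Section~\ref{sec:aux} at $\bar x$, with $R$ so small that this bound holds in $Q_R$ and the coefficients are smooth on $\overline{Q_R}$. For $q'>q$ and every $N$, we have $|K_{q'}(x)|\le C_N|x|^N$ in $Q_R$. Since $\sigma<1\le q$, we can choose $q_0\in[\sigma,q)$ such that no element of $\PP_1\cup\PP_2$ lies in $(q_0,q)$. For $x\in Q_R$, $s\ge0$, and every $N\ge1$, we then have
\begin{align}\label{eq:sign}
(W_1-W_2)(x,s)\ge c\,\varrho(x)^ks^q-C(1+s^{q_0})-C_N|x|^N(1+s^p).
\end{align}

\subsection{Construction of Dirichlet data}

The following lemma is the main step. It concerns a single fluid and does not use the smoothness of the coefficients.

\begin{lemma}\label{lem:data}
For every $N\ge1$, there are $\eps_N>0$ and $C_N$ with the following property. Let $\eps=4^{-m}R\le\eps_N$ with $m\in\mathbb N$, let $\lambda\ge1$, and let $\ell_1,\ell_2\in X'$. Then there is $g\in G$, supported in $\Sigma_\eps$, such that $U=U(g)$ satisfies $\ell_1(U)=\ell_2(U)=0$ and
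\begin{gather}
\|g\|_{L^1(\Gamma)}\ge c\lambda\eps^{2d},\qquad\|U\|_{W^{1,p}(\Omega)}\le C\lambda,\label{eq:size}\\
\int_\Omega|x|^N|\nabla U|^p\,dx\le C_N(\eps^N\lambda^p+1).\label{eq:localized}
\end{gather}
The constants in \eqref{eq:size} do not depend on $N$.
\end{lemma}
\begin{proof}
\emph{Step 1: linear conditions.}
Set $\vartheta=\frac124^{-N}$ and $\theta=\min\{1,\vartheta/C_0\}$. Let $\nu$ be a positive integer. For each of the radii $s=2^j\eps$, $0\le j<2m$, we split $\Psi^{-1}(A_s)$ into at most $(4\nu)^d$ cubes of side length $s/\nu$. If $U\circ\Psi$ has mean value zero on each cube, Poincar\'e's inequality gives
\[
\|U\|_{L^p(A_s)}\le C(s/\nu)\|\nabla U\|_{L^p(A_s)}.
\]
We fix $\nu=\nu(N)$ so large that this implies \eqref{eq:poincare}. Together with $\ell_1(U)=\ell_2(U)=0$, these are at most
\[
L=2md(4\nu)^d+2
\]
continuous linear conditions on $U$. Since $L=O(|\log\eps|)$ for fixed $N$, we can choose $\eps_N$ such that $(2L+1)\eps\le1$.

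\emph{Step 2: a sphere of data.}
Take $\zeta\in C_c^\infty((-1,1)^d)$ with $\zeta(0)=1$, and put $\psi=z_d\zeta$. The field
\[
w=(\partial_d\psi,0,\dots,0,-\partial_1\psi)
\]
is solenoidal and equals $\zeta e_1$ on $\{z_d=0\}$. With $h=\eps^2$, let $w_j$ be the restriction to $\Omega$ of the push-forward under $\Psi$ of $z\mapsto w(z/h-2je_1)$, for $0\le j\le L$. These fields belong to $Y_0$ and have disjoint supports. As $(2L+1)h\le\eps$, their traces are supported in $\Sigma_\eps$. For $b$ in the unit sphere $\mathbb S^L\subset\RR^{L+1}$, define
\[
v_b=\lambda h\sum_{j=0}^Lb_jw_j,\qquad g_b=v_b|_\Gamma\in G.
\]
Then $|\nabla v_b|\le C\lambda$ and
\[
\|g_b\|_{L^1(\Gamma)}\ge c\lambda h^d\sum_j|b_j|\ge c\lambda\eps^{2d}.
\]
The flow $U(g_b)$ vanishes on the fixed set $\Gamma_0=\Sigma_{2R}\setminus\overline{\Sigma_R}$, and $J(U(g_b))\le J(v_b)\le C\lambda^p$. By \eqref{eq:korn}, the bounds \eqref{eq:size} hold for every $b$.

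\emph{Step 3: selection of $b$.}
The map $b\mapsto U(g_b)$ is weakly continuous. Indeed, let $b^j\to b$. The sequence $U(g_{b^j})$ is bounded, and
\[
J(U(g_{b^j}))\le J\big(U(g_b)+v_{b^j}-v_b\big)\longrightarrow J(U(g_b)).
\]
Every weak limit point therefore minimizes $J$ in $V(g_b)$ and equals $U(g_b)$. By \eqref{eq:odd}, the functionals of Step~1, evaluated at $U(g_b)$, thus define a continuous odd map $\mathbb S^L\to\RR^L$. By the Borsuk--Ulam theorem, it has a zero $b$. We set $g=g_b$.

\emph{Step 4: decay.}
Let $a_j=a(4^j\eps)$. Lemma~\ref{lem:decay} gives $a_{j+1}\le\vartheta(a_j+1)$ for $0\le j<m$. Since $\vartheta\le\frac12$ and $a_0\le C\lambda^p$, we obtain
\[
a_j\le C\vartheta^j\lambda^p+1,\qquad0\le j\le m.
\]
We have $|x|\le C4^j\eps$ on $Q_{4^{j+1}\eps}$ for $j<m$, and $|x|\le C4^m\eps$ on $\Omega$. Consequently,
\[
\int_\Omega|x|^N|\nabla U|^p\,dx\le C_N\eps^N\lambda^p+C_N\sum_{j=0}^m(4^j\eps)^N(\vartheta^j\lambda^p+1).
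\]
Since $4^N\vartheta=\frac12$ and $4^m\eps=R$, this proves \eqref{eq:localized}.
\end{proof}

\subsection{Test function and estimates for the energy}

We apply Lemma~\ref{lem:data} to the first fluid, with
\[
\ell_1(v)=(f_1,v),\qquad\ell_2(v)=(f_2,T_Rv).
\]
The truncated flow $T_RU$ will be the test function for the second fluid. The following estimates use neither \eqref{eq:const} nor \eqref{eq:sign}.

\begin{lemma}\label{lem:estimates}
Let $k\ge0$ and $1\le q\le p$. There is $\beta=\beta(d,p,q,k)>0$ such that the datum $g$ and the flow $U$ just chosen satisfy
\begin{align}\label{eq:lower}
\int_\Omega\varrho^k|DU|^q\,dx\ge c\lambda^q\eps^\beta,
\end{align}
with $c$ independent of $N$. Moreover,
\begin{align}\label{eq:upper}
\int_{Q_R}(W_1-W_2)(x,|DU|)\,dx\le E_1(g)-E_2(g)+C\lambda^\sigma+C_N(\eps^N\lambda^p+1).
\end{align}
\end{lemma}
\begin{proof}
Let $r=(1+p)/2$. Since $r<p$, we can fix $\alpha>0$ so small that
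\[
q\alpha<r\qquad\text{and}\qquad\gamma:=1-\alpha-\frac{r-q\alpha}{p}>k\alpha.
\]
The function $\varrho^{-k\alpha/\gamma}$ is then integrable over the Lipschitz domain $\Omega$. H\"older's inequality with three factors gives
\[
\|DU\|_r^r\le\Big(\int_\Omega\varrho^k|DU|^q\,dx\Big)^{\alpha}\,\|DU\|_p^{r-q\alpha}\,\Big(\int_\Omega\varrho^{-k\alpha/\gamma}\,dx\Big)^{\gamma}.
\]
By \eqref{eq:size}, the trace theorem, and \eqref{eq:korn} with $\Gamma_0=\Sigma_{2R}\setminus\overline{\Sigma_R}$, we have
\[
c\lambda\eps^{2d}\le\|DU\|_r\qquad\text{and}\qquad\|DU\|_p\le C\lambda.
\]
This yields \eqref{eq:lower} with $\beta=2dr/\alpha$.

To prove \eqref{eq:upper}, let $u=u_1(g)$ be the flow of the first fluid under the force $f_1$. Lemma~\ref{lem:force} gives $\|u-U\|_{W^{1,p}(\Omega)}\le C\lambda^\sigma$. Since $J_1(u)\ge J_1(U)$ and $(f_1,U)=0$, we obtain
\[
E_1(g)\ge J_1(U)-(f_1,u-U)\ge\int_{Q_R}W_1(x,|DU|)\,dx-C\lambda^\sigma.
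\]
The field $T_RU$ lies in $Y_0\subset X_2$ and has trace $g$. Furthermore, $B_2(T_RU)=0$ and $(f_2,T_RU)=0$. Since $U$ vanishes on $\Gamma_0\subset\partial A_R$, Poincar\'e's inequality gives $\|U\|^p_{L^p(A_R)}\le Ca(R)$. Lemma~\ref{lem:trunc} therefore shows that
\[
E_2(g)\le J_2(T_RU)\le\int_{Q_R}W_2(x,|DU|)\,dx+C(a(R)+1).
\]
Finally, $|x|$ is bounded from below on $\Omega\setminus Q_R$, so \eqref{eq:localized} implies
\begin{align}\label{eq:far}
a(R)\le C_N(\eps^N\lambda^p+1).
\end{align}
Subtracting the two bounds for the energies proves \eqref{eq:upper}.
\end{proof}

\subsection{Conclusion}

We insert \eqref{eq:const} and \eqref{eq:sign} into \eqref{eq:upper}. The two negative terms in \eqref{eq:sign} are controlled by \eqref{eq:size} and \eqref{eq:localized}. In addition,
\[
\int_{\Omega\setminus Q_R}\varrho^k|DU|^q\,dx\le C(a(R)+1),
\]
which is bounded by \eqref{eq:far}. Together with \eqref{eq:lower}, and using $\lambda\ge1$ and $\sigma\le q_0$, we arrive at
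\[
\lambda^q\eps^\beta\le C_N\big(\lambda^{q_0}+\eps^N\lambda^p\big)
\]
for all $\lambda\ge1$ and $\eps=4^{-m}R\le\eps_N$. Recall that $\beta$ does not depend on $N$. We may therefore choose
\[
\omega=\frac{\beta+1}{q-q_0},\qquad N=\beta+1+\omega(p-q),\qquad\lambda=\eps^{-\omega}.
\]
After division by $\lambda^q$, the inequality reads $\eps^\beta\le2C_N\eps^{\beta+1}$, which is false for small $\eps$. Hence every $K_q$ vanishes to infinite order on $\Gamma$. For analytic coefficients, the identity theorem gives $K_q=0$ in the connected set $\Omega$. \qed

\section{Further results and extensions}\label{sec:further}

In the next two results, the fluids obey a power law $W_i(x,s)=\mu_i(x)s^p/p$ with the same exponent $p$.

\subsection{Stability at the boundary}

Let $X_i=Y_0$, $B_i=0$, and $f_i=0$. The data are then homogeneous of degree $p$, and $E_i=P_i/p$. We measure their distance by
\[
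\delta=\sup_{0\ne g\in G}\frac{|P_1(g)-P_2(g)|}{\|g\|^p_{W^{1-1/p,p}(\partial\Omega)}}.
\]

\begin{theorem}\label{thm:2}
Let $k\ge0$ be an integer and let $\Gamma'\subset\Gamma$ be compact. Assume that $\underline\mu\le\mu_i\le\overline\mu$ in $\Omega$, and that the $C^{k+1}$ norm of $\mu_i$ in a fixed neighborhood of $\Gamma$ in $\overline\Omega$ is at most $\overline\mu$. Then
\[
\max_{\Gamma'}|\partial_n^k(\mu_1-\mu_2)|\le C\delta^{\alpha},
\]
where $\alpha=\alpha(d,p,k)>0$ and $C$ does not depend on the particular choice of $\mu_1$ and $\mu_2$.
\end{theorem}
\begin{proof}
We use induction on $k$. Let $K=\mu_1-\mu_2$. Let $\delta'$ be the maximum of $|\partial_n^jK|$, $j<k$, over a compact neighborhood of $\Gamma'$ in $\Gamma$, with $\delta'=0$ if $k=0$. Fix $\bar x\in\Gamma'$ and suppose that $\kappa=|\partial_n^kK(\bar x)|>0$. Note that $\kappa$, $\delta$, and $\delta'$ are bounded a priori. By compactness, $R$ and the constants of Sections~\ref{sec:aux} and~\ref{sec:proof} can be chosen uniformly in $\bar x\in\Gamma'$.

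After exchanging the fluids if necessary, Taylor's formula gives
\[
K\ge\kappa\varrho^k/k!-C\delta'-C|x|\varrho^k\qquad\text{in }Q_R.
\]
By distinguishing whether $|x|\le c\kappa$ or not, we find that
\[
K\ge c\kappa\varrho^k-C\delta'-C_N\kappa^{-N}|x|^N\qquad\text{in }Q_R.
\]
We apply Lemma~\ref{lem:estimates} with $q=p$ and use $E_1(g)-E_2(g)\le C\delta\lambda^p$. Together with \eqref{eq:localized} and \eqref{eq:far}, this gives
\[
c\kappa\eps^\beta\lambda^p\le C(\delta+\delta')\lambda^p+C\lambda^\sigma+C_N\kappa^{-N}(\eps^N\lambda^p+1).
\]
Dividing by $\lambda^p$ and letting $\lambda\to\infty$, we get
\[
c\kappa\eps^\beta\le C(\delta+\delta')+C_N(\eps/\kappa)^N.
\]
Take $N=2\beta+1$ and $\eps=4^{-m}R$ between $c_1\kappa^2/4$ and $c_1\kappa^2$. If the constant $c_1$ is small enough, then $\eps\le\eps_N$ and the last term can be absorbed on the left. Thus $\kappa^{2\beta+1}\le C(\delta+\delta')$, and the induction hypothesis completes the proof.
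\end{proof}

\subsection{Lower order terms without variational structure}

For a power law, the remaining terms of the equation may depend on the solution in an arbitrary way. They only have to be negligible along one sequence of amplitudes.

\begin{theorem}\label{thm:3}
Let Assumptions~\ref{ass:1}--\ref{ass:3} hold for two power laws with exponent $p$, and let $B_i=0$. Suppose that for every $g\in G$, there is a sequence of numbers $\lambda>0$ with the following properties. For $i=1,2$, there are $u_i^\lambda\in V_i(\lambda g)$ and $F_i^\lambda\in X_i'$ such that $\lambda^{1-p}\|F_i^\lambda\|\to0$ along the sequence, and such that
\[
\langle\tau_i^\lambda,\varphi\rangle=\int_\Omega\mu_i|Du_i^\lambda|^{p-2}Du_i^\lambda:D\varphi\,dx-\langle F_i^\lambda,\varphi\rangle
\]
vanishes for all $\varphi\in V_i(0)$. Moreover, $\langle\tau_1^\lambda,v\rangle=\langle\tau_2^\lambda,v\rangle$ for an extension $v\in Y_0$ of $g$. Then $\mu_1-\mu_2$ vanishes to infinite order on $\Gamma$.
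\end{theorem}
\begin{proof}
By convexity, $u_i^\lambda/\lambda$ minimizes $J_i-\lambda^{1-p}F_i^\lambda$ in $V_i(g)$. By Lemma~\ref{lem:force}, it converges to $U_i(g)$ in $W^{1,p}$. Hence
\[
\lambda^{1-p}\langle\tau_i^\lambda,v\rangle\longrightarrow\int_\Omega\mu_i|DU_i(g)|^{p-2}DU_i(g):Dv\,dx.
\]
The limit is the power for the force-free problem. These powers thus agree for all $g\in G$, and Theorem~\ref{thm:1} applies.
\end{proof}

\subsection{Extensions}\label{sec:ext}

\subsubsection{Unknown geometry}
The second fluid enters the proof of Theorem~\ref{thm:1} only through Lemma~\ref{lem:identity}, the growth of $E_2$, and the test function $T_RU$, which vanishes outside $Q_{2R}$. The first assertion of the theorem therefore holds for two different domains that coincide near $\Gamma$.

\subsubsection{Unknown behavior at small strain rates}
Let $1\le q_*<p$. We may add to each $W_i$ an unknown term that is measurable in $x$, convex in $s$, zero at $s=0$, and lies between $0$ and $C(1+s^{q_*})$. Such a term satisfies the increment bound used in Lemma~\ref{lem:decay}. It contributes to \eqref{eq:sign} only through the term with exponent $q_0\ge q_*$. The conclusion of Theorem~\ref{thm:1} thus remains valid for all $q>q_*$.

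\section{Applications}\label{sec:appl}

We now specialize the results to some standard models. The word analytic means real-analytic in a neighborhood of $\Omega\cup\Gamma$.

\subsection{Viscoplastic fluids}

The Herschel--Bulkley law
\[
S=\mu(x)|Du|^{p-2}Du+\tau_y(x)\frac{Du}{|Du|}
\]
is \eqref{eq:law} with $\PP=\{1,p\}$. The case $p=2$ is the Bingham law. Casson's law $|S|^{1/2}=\tau_y^{1/2}+(\mu|Du|)^{1/2}$ corresponds to $\PP=\{1,\frac32,2\}$ with the coefficients $\tau_y$, $2(\tau_y\mu)^{1/2}$, and $\mu$. Theorem~\ref{thm:1} gives the following.

\begin{corollary}
Among all Herschel--Bulkley and Casson fluids whose parameters $\mu$ and $\tau_y$ are analytic and lie between positive constants, the data $\{P(g)\}_{g\in G}$ determine the type of the law, the exponent, and the functions $\mu$ and $\tau_y$ in $\Omega$. The body force need not be known.
\end{corollary}

\subsection{Ice flow with unknown basal sliding}

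Glen's law is a power law, commonly with $p=4/3$. Sliding along the bed $\Gamma_b\subset\partial\Omega\setminus\Gamma$ is described by
\[
X=\{v\in Y:v\cdot n=0\text{ on }\Gamma_b\},\qquad B(v)=\int_{\Gamma_b}\beta_b|v|^r\,ds,
\]
with $1\le r\le p$ and $0\le\beta_b\in L^\infty(\Gamma_b)$. The rest of the surface is stress-free. By the trace theorem, Assumption~\ref{ass:3} holds.

\begin{corollary}
The data $\{P(g)\}_{g\in G}$ determine the exponent and an analytic coefficient in Glen's law, without knowledge of the body force, of $r$, or of $\beta_b$.
\end{corollary}

By Section~\ref{sec:ext}, the Taylor series of the coefficient on $\Gamma$ is determined even if the shape of the bed is unknown. These are statements about an idealized experiment, since they require the surface velocity to be prescribed.

\subsection{Flows with inertia}

Consider the stationary equations
\begin{align}\label{eq:ns}
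\mathrm{Re}\,(u\cdot\nabla)u-\Div(\mu|Du|^{p-2}Du)+\nabla\pi=0,\qquad\Div u=0,
\end{align}
with no slip outside $\Gamma$ and an unknown constant $\mathrm{Re}\ge0$. Assume that $p>3d/(d+2)$ and $p\ne3$. We let $\lambda\to0$ if $p<3$ and $\lambda\to\infty$ if $p>3$, so that $\lambda^{3-p}\to0$ in both cases. The convective term is the functional
\[
\langle F(u),\varphi\rangle=\mathrm{Re}\int_\Omega u\otimes u:D\varphi\,dx,\qquad\varphi\in Y_0.
\]
The embedding of $W^{1,p}(\Omega)$ into $L^{2p/(p-1)}(\Omega)$ is compact. Hence $F:Y_0\to Y_0'$ is continuous and compact, and $\|F(u)\|\le C\|u\|_{W^{1,p}}^2$.

For $g\in G$, consider the map that sends $v\in V(g)$ to the minimizer of $J-\lambda^{3-p}F(v)$ in $V(g)$. By Lemma~\ref{lem:force}, it is continuous and compact. For small $\lambda^{3-p}$, it maps the closed unit ball around $U(g)$ into itself. Schauder's theorem provides a fixed point $v$. Then $u^\lambda=\lambda v$ is a weak solution of \eqref{eq:ns} with datum $\lambda g$, and
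\begin{align}\label{eq:nsbound}
\|u^\lambda\|_{W^{1,p}(\Omega)}=O(\lambda).
\end{align}
Any family of weak solutions with \eqref{eq:nsbound} satisfies $\lambda^{1-p}\|F(u^\lambda)\|=O(\lambda^{3-p})$, so that Theorem~\ref{thm:3} applies.

\begin{corollary}
Let $p>3d/(d+2)$ and $p\ne3$. Suppose that for every $g\in G$, two fluids governed by \eqref{eq:ns} have weak solutions with data $\lambda g$ that satisfy \eqref{eq:nsbound} and produce the same power. Then $\mu_1-\mu_2$ vanishes to infinite order on $\Gamma$. If both coefficients are analytic, then $\mu_1=\mu_2$ in $\Omega$.
\end{corollary}

\section{Discussion}

We have shown that the theorem of Kohn and Vogelius extends to non-Newtonian fluids of the form \eqref{eq:law}. It holds in every dimension $d\ge2$, with local data and unknown lower order terms. The concentration argument of \cite{EPS} reaches derivatives of every order because the data can be chosen to suppress the far field. Besides convexity and growth conditions, this choice requires only that the dissipation be even.

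The data provided by the Borsuk--Ulam theorem depend on the unknown fluid, so the proof does not give a reconstruction formula. For coefficients that are merely smooth, it yields their Taylor series on $\Gamma$ but not their values in the interior. Uniqueness in that class remains open, as does the passage across interior interfaces of piecewise analytic media. For the latter, one would need an analogue of Lemma~\ref{lem:data} that concentrates the flow at an interior point of an interface. Spatially varying exponents, and the case $p=3$ of \eqref{eq:ns}, in which inertia and viscosity scale alike, are not covered either.

\end{document}
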